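\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sz}{\mathsf z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lcond}{$\mathbf L(V,\varphi,\Psi)$}
\DeclareMathOperator{\Tr}{Tr}

\title[Optimal lower bounds for $f$-ergodic Markov processes]{Optimal lower bounds for $f$-ergodic Markov processes under the $\mathbf L$-drift condition}
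\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bre\v sar and Mijatovi\'c introduced a drift condition which, together with a bound on the growth of moments, gives lower bounds on the rate of convergence of a Markov process in $f$-variation. We show that for subexponential rates the moment bound can be dropped, and in the polynomial case we determine what the drift condition alone implies. For an explicit exponent $\zeta$ and almost every starting point, the distance to stationarity is of larger order than $(t\log t)^{-\zeta}$. The logarithm cannot be reduced in general, but it disappears once the process is known to converge at some polynomial rate, however slow. We also find the optimal lower bound on the tails of the invariant measure.

The main tool is an inequality that bounds the distance to stationarity from below by the tail of a hitting time. We use it to compute the exact constant in the exponent of the stretched exponential convergence rate for a class of elliptic diffusions, which need not be reversible.
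\end{abstract}

\maketitle

\section{Introduction}

Lyapunov drift conditions are the usual way to bound from above the distance between the law of a Markov process $X$ at time $t$ and its invariant measure $\pi$~\cite{MT,FR,DFG}. Bre\v sar and Mijatovi\'c~\cite{BM} developed a counterpart for lower bounds. Their $\mathbf L$-drift condition involves a Lyapunov function $V$, a function $\varphi$ limiting the speed at which $V(X)$ can fall, and a function $\Psi$ limiting how rare high excursions of $V(X)$ can be. They deduce a lower bound on the tail of $\pi$~\cite[Thm~2.1]{BM}. To obtain a rate of convergence~\cite[Thm~2.2]{BM}, they assume in addition an upper bound on $\E_x[h\circ V(X_t)]$ for a suitable function $h$, and the resulting rate is only as good as that bound. The later discrete-time theory of Bre\v sar, Mijatovi\'c and Roberts~\cite{BMR} refines the tail estimate and keeps the moment assumption.

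In this paper we ask what follows from the $\mathbf L$-drift condition by itself. The answer is easiest to state when $\varphi(1/r)=Cr^{-1-\rho}$ and $\Psi(r)=r^m$. Put $\zeta=(m-\rho)/\rho$. Then
\begin{equation}\label{eq:intro}
(t\log t)^{\zeta}\,\|\P_x(X_t\in\cdot)-\pi\|_{\TV}\to\infty\qquad\text{as $t\to\infty$, for $\pi$-almost every $x$,}
\end{equation}
and the divergence can be arbitrarily slow along a sequence of times. If the distance is $O(t^{-a})$ for some $a>0$, then it is at least a constant times $t^{-\zeta}$ for all large $t$, and this order is attained. These statements are special cases of a theorem for general $\varphi$, $\Psi$ and $f$-variation norms. We also replace the tail bounds of~\cite{BM,BMR} by an integral which is optimal up to a constant factor for regular $\Psi$. This strengthens~\cite[Thm~2.2]{BM} when its moment assumption is kept.

The bounds on the rate do not come from an upper estimate on the tail of $X_t$. We use regeneration to show that the mass which $X_t$ lacks outside a set $D$ is essentially at least the probability that the stationary process avoids $D$ for a time somewhat longer than $t$. This is precise enough to identify the constant $\kappa$ in the rate $\exp(-(\kappa+o(1))t^\gamma)$ of weakly confined elliptic diffusions, for which~\cite[Rem.~3.8]{BM} reports a gap of a factor of about two.

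Section~\ref{sec:main} contains the general results and Section~\ref{sec:examples} the applications. The hitting-time inequality is proved in Section~\ref{sec:hitting}, the other general results in Section~\ref{sec:proofs}, and the applications in Section~\ref{sec:examples_proofs}. Section~\ref{sec:conclusion} lists what remains open.

\section{Main results}\label{sec:main}

\subsection{Basic definitions}
Let $X=(X_t)_{t\ge0}$ be a strong Markov process with respect to a right-continuous filtration, with c\`adl\`ag paths in a locally compact separable metric space $\cX$. Write $P_t(x,\cdot)=\P_x(X_t\in\cdot)$. For a signed measure $\mu$ and $f\ge1$ set $\|\mu\|_f\coloneqq\int f\,\ud|\mu|$, and write $\|\mu\|_{\TV}$ when $f\equiv1$. Our \textbf{standing assumption} is that of~\cite{BM}: $X$ is positive Harris recurrent with invariant probability measure $\pi$, and
\[
d_x(t)\coloneqq\|P_t(x,\cdot)-\pi\|_{\TV}\to0\qquad\text{as $t\to\infty$, for every $x\in\cX$.}
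\]
The function $d_x$ is non-increasing. We denote $\tau_D\coloneqq\inf\{t\ge0:X_t\in D\}$.

Call $x\in\cX$ a \emph{Harnack point} if there are $t_*\ge0$, $T,\delta>0$ and a Borel set $\sC$ with $\pi(\sC)>0$ such that
\begin{equation}\label{eq:harnack}
P_T(y,\cdot)\ge\delta P_{t_*}(x,\cdot)\qquad\text{for all $y\in\sC$.}
\end{equation}
Every atom of $\pi$ is a Harnack point. For the diffusions of Section~\ref{sec:diffusions}, all points are.

\subsection{Lower bounds on the invariant tails and on \texorpdfstring{$f$}{f}-variation}
The following is the $\mathbf L$-drift condition of~\cite{BM}, except that $\Psi$ need not be submultiplicative.

\begin{assumption*}[\Lcond]
The function $V:\cX\to[1,\infty)$ is continuous and $\limsup_{t\to\infty}V(X_t)=\infty$ $\P_x$-a.s.\ for all $x$. There is $\ell_0\ge1$ with the following properties.

\noindent\textup{(i)} The function $\varphi:(0,1]\to(0,\infty)$ is continuous and non-decreasing, and $r\varphi(1/r)$ decreases strictly to $0$ as $r\to\infty$. For some $b\ge0$, the process
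\[
1/V(X_t)-\int_0^t\varphi(1/V(X_s))\,\ud s-b\int_0^t\ind\{V(X_s)\le\ell_0\}\,\ud s
\]
is a supermartingale under every $\P_x$.

\noindent\textup{(ii)} The function $\Psi:[1,\infty)\to[1,\infty)$ is differentiable and increasing. For each $\ell>\ell_0$ there is $C_\ell>0$ such that
\[
\P_x(T^{(r)}<S_{(\ell)})\ge C_\ell/\Psi(r)\qquad\text{whenever $r>\ell+1$ and $V(x)\ge\ell+1$,}
\]
where $T^{(r)}\coloneqq\tau_{\{V>r\}}$ and $S_{(\ell)}\coloneqq\tau_{\{V<\ell\}}$.
\end{assumption*}

The time scale on which $V(X)$ can fall from level $2r$ to level $r$ is
\[
\theta(r)\coloneqq1/(r\varphi(1/r)).
\]
We also need a regularisation of $\Psi$. The function $\fm(y)\coloneqq\sup_{R\ge1}(y-1/R)^+/\Psi(R)$ is convex on $(0,1]$ and $0<\fm(y)\le y$. Let $1/\Psi_*(r)$ be its left derivative at $y=1/r$. We check in Section~\ref{subsec:tails} that, if $\Psi$ is unbounded and $r^2\Psi'(r)/\Psi(r)$ is eventually non-decreasing, then
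\begin{equation}\label{eq:Psi_star}
\Psi(r)\le\Psi_*(r)\le\mathrm e\,\Psi(r)\qquad\text{for almost all large $r$.}
\end{equation}
This covers powers, stretched exponentials and their logarithmic corrections. Throughout, $f_\star:[1,\infty)\to[1,\infty)$ denotes a non-decreasing function. Set
\[
\Gamma_{f_\star}(r)\coloneqq\int_r^\infty\frac{f_\star(u)\,\theta(u)}{u\,\Psi_*(u)}\,\ud u,
\]
and write $\Gamma$ when $f_\star\equiv1$.

\begin{thm}[Invariant tails]\label{thm:tails}
Under \Lcond, there is $c_0>0$ such that
\[
\int_{\{V\ge r\}}f_\star\circ V\,\ud\pi\ge c_0\,\Gamma_{f_\star}(r)\qquad\text{for all $r\ge1$ and all $f_\star$.}
\]
Moreover, $\Gamma(r)\ge(1-1/K)\,\theta(r)/\Psi(Kr)$ for all $r\ge1$ and $K>1$.
\end{thm}

In particular, $\Gamma$ is finite and decreases to $0$. Put $\Lambda(r)\coloneqq\log(\mathrm e+1/\Gamma(4r))$. Our main theorem concerns the inequality
\begin{equation}\label{eq:main}
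\|P_t(x,\cdot)-\pi\|_{f_\star\circ V}\ge c\,f_\star(r)\,\Gamma(4r)\qquad\text{for all $f_\star$.}
\end{equation}
Its hypothesis $\Lambda/\theta\to0$ involves only $\varphi$ and $\Psi$, and says that they describe a subexponential rate.

\begin{thm}[$f$-variation without moment bounds]\label{thm:rate}
Assume \Lcond\ and $\Lambda(r)/\theta(r)\to0$ as $r\to\infty$. There is $c>0$ for which the following statements hold.

\noindent\textup{(a)} Let $x$ be a Harnack point. For every $A>0$, inequality~\eqref{eq:main} holds for all large $t$ and all $r\ge1$ with $t\le A\theta(r)/\Lambda(r)$.

\noindent\textup{(b)} Suppose that $\Lambda(r)/\Lambda(u)\le C(\theta(r)/\theta(u))^\gamma$ for all $1\le u\le r$, with constants $C<\infty$ and $\gamma<1$. Let $x$ be a Harnack point such that $d_x(\theta(r))=O(\Gamma(4r)^a)$ for some $a>0$. Then, for some $A>0$, inequality~\eqref{eq:main} holds for all large $t$ and all $r\ge1$ with $t\le A\theta(r)$.

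\noindent\textup{(c)} The words ``a Harnack point'' may be replaced by ``a point outside a fixed $\pi$-null set'' in \textup{(a)} if $\sum_k\Lambda(2^k)/\theta(2^k)<\infty$, and in \textup{(b)} if $\sum_k\Lambda(2^k)^2/\theta(2^k)<\infty$.
\end{thm}

In the polynomial case all the conditions on $\varphi$ and $\Psi$ are satisfied.

\begin{cor}[Polynomial rates]\label{cor:poly}
Assume \Lcond\ with $\varphi(1/r)=Cr^{-1-\rho}$ and $\Psi(r)=r^m$, where $m>\rho>0$. Let $\xi\in[0,m-\rho)$ and $\zeta\coloneqq(m-\rho-\xi)/\rho$. For $\pi$-almost every $x$, and for every Harnack point $x$:

\noindent\textup{(a)} $(t\log t)^\zeta\,\|P_t(x,\cdot)-\pi\|_{V^\xi}\to\infty$ as $t\to\infty$;

\noindent\textup{(b)} if $d_x(t)=O(t^{-a})$ for some $a>0$, then $\liminf_{t\to\infty}t^\zeta\,\|P_t(x,\cdot)-\pi\|_{V^\xi}>0$.
\end{cor}

When a moment bound is available, Theorem~\ref{thm:tails} can be inserted into the tail comparison of Hairer~\cite{Hairer}, in the form given in~\cite[Lem.~5.1]{BM}. The result holds for every starting point.

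\begin{cor}\label{cor:moment}
Assume \Lcond. Let $h:[1,\infty)\to[1,\infty)$ be such that $h/f_\star$ is non-decreasing, and suppose $\E_x[h\circ V(X_t)]\le v(x,t)<\infty$. Then
\[
\|P_t(x,\cdot)-\pi\|_{f_\star\circ V}\ge\sup_{r\ge1}\big\{c_0\Gamma_{f_\star}(r)-v(x,t)f_\star(r)/h(r)\big\}.
\]
\end{cor}

\begin{rem}\label{rem:compare}
(a) Up to a constant, the bound on $\pi(V\ge r)$ in~\cite[Thm~2.1]{BM} is $\theta(r)/(\Psi(Kr)(\log\log r)^\eps)$ with $K>2$. For chains, \cite{BMR} allows any $K>1$, and replaces the iterated logarithm by a function diverging arbitrarily slowly. So the last inequality in Theorem~\ref{thm:tails} is essentially known in discrete time, and the gain lies in the integral $\Gamma$. For $\theta(r)=r$ and $\Psi(r)=r(1+\log r)^2$, the earlier bounds are $O((\log r)^{-2})$, while $\Gamma(r)\asymp(\log r)^{-1}$. For $\Psi(r)=\exp(r^p)$, the gain over any fixed $K$ is a stretched exponential factor.

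\noindent(b) Since $\Gamma_{f_\star}\ge f_\star\Gamma$, Corollary~\ref{cor:moment} gives~\cite[Thm~2.2]{BM}, for non-decreasing $f_\star$, with the tail bound used there replaced by $c_0\Gamma$.

\noindent(c) Without a moment bound, some starting points have to be excluded. Adjoin to $\cX$ an interval on which $V=1$. Let the process run along it at unit speed and, as it is about to reach the far end, jump to a $\pi$-distributed point. Then \Lcond\ still holds, but $d_x(t)=0$ for large $t$ when $x$ is interior to the interval.

\noindent(d) The results of this subsection and Theorem~\ref{thm:hitting} below also hold for Markov chains. In the proofs, restrict time to the integers and replace time integrals along the path by sums.
\end{rem}

\subsection{Optimality of the bounds}

\begin{thm}\label{thm:optimal}
\textup{(a)} Let $\varphi$ and $\Psi$ have the analytic properties listed in \Lcond, and let $\int_1^\infty\theta(u)/(u\Psi(u))\,\ud u<\infty$. There is a process on $[1,\infty)$, satisfying the standing assumption and \Lcond\ with $V(x)=x$, such that for all $f_\star$, all $r>x\ge1$ and $t=\int_1^r\theta(u)\,\ud u/u$,
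\[
\max\Big\{\int_{\{V\ge r\}}f_\star\,\ud\pi,\ \tfrac12\|P_t(x,\cdot)-\pi\|_{f_\star}\Big\}\le\int_r^\infty\frac{f_\star(u)\,\theta(u)}{u\,\Psi(u)}\,\ud u.
\]

\noindent\textup{(b)} Let $\zeta>0$, and let $\omega$ be any positive function tending to infinity. There is a process satisfying the standing assumption and \Lcond, with $\varphi(1/r)=r^{-2}$ and $\Psi(r)=r^{1+\zeta}$, and a point $x$ with $\pi(\{x\})>0$, such that
\[
\liminf_{t\to\infty}\,(t\log t)^\zeta\,d_x(t)/\omega(t)=0.
\]
\end{thm}

By (a), Theorem~\ref{thm:tails} is optimal up to a constant factor whenever~\eqref{eq:Psi_star} holds, and so is Corollary~\ref{cor:poly}(b). By (b), the statement~\eqref{eq:intro} cannot be improved for any $\zeta$.

\subsection{Hitting times and the distance to stationarity}
Theorem~\ref{thm:rate} is derived from the next result, which involves no drift condition. Define the mass missing outside a set $D$ by
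\[
\Delta_{x,t}(D)\coloneqq\sup\{\pi(E)-P_t(x,E):E\subset\cX\setminus D\text{ Borel}\}.
\]
Clearly $\|P_t(x,\cdot)-\pi\|_f\ge\Delta_{x,t}(D)\inf_{\cX\setminus D}f$.

\begin{thm}\label{thm:hitting}
For $k\ge1$, let $D_k$ be open sets with $\pi(\bigcap_kD_k)>0$, and let $t_k,M_k,\lambda_k$ be positive numbers with $\lambda_k\to0$ and $\lambda_kM_k\ge1$. Let $x$ be a Harnack point such that, for some $B,\eta>0$,
\begin{equation}\label{eq:apriori}
d_x(s)\le B\,\mathrm e^{-(1+\eta)\lambda_ks}\qquad\text{for all $k$ and all $s\le t_k$.}
\end{equation}
Then there are $t_*\ge0$ and $\eps_k\to0$ such that, for all large $k$ and all $t\in[t_*,t_k]$,
\begin{equation}\label{eq:hitting}
\Delta_{x,t}(D_k)\ge(1-\eps_k)\,\P_\pi(\tau_{D_k}>t+M_k)-\eps_k\,\mathrm e^{-\lambda_k(t+M_k)}.
\end{equation}
If $\sum_k\lambda_k(1+\lambda_kt_k)<\infty$, the same conclusion holds for $\pi$-almost every $x$ satisfying~\eqref{eq:apriori}.
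\end{thm}

Condition~\eqref{eq:apriori} is automatic if $\lambda_kt_k$ is bounded. An upper bound on $d_x$ permits a larger $\lambda_k$, and so improves the lower bound.

\subsection{Outline of the proofs}
Each excursion of $V(X)$ above a level $R$ forces $1/V(X)$ to cross the interval $[1/R,1/r]$ upwards. In stationarity these crossings are paid for by the drift, whose mean on $\{V\ge r\}$ is at most $\int_{\{V\ge r\}}\varphi(1/V)\,\ud\pi$. Doob's upcrossing argument turns this into Theorem~\ref{thm:tails}.

For Theorem~\ref{thm:hitting} we test $\pi-P_t(x,\cdot)$ against $y\mapsto\E_y[\mathrm e^{\lambda(\tau_D\wedge M)}]-1$ and decompose at the last regeneration before time $t$. Stationary paths with no regeneration give the main term. The remainder is a convolution involving $d_x$. The test function is chosen so that the remainder is small relative to the main term itself, up to an exponential error. This is why no upper bound on the tail of $\pi$ or of $\tau_D$ is needed.

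\subsection{Related literature}\mbox{}

\noindent\textbf{Lower bounds from drift conditions.} The comparison of the tails of $\pi$ and $X_t$ is due to Hairer~\cite{Hairer}. It underlies the rates in~\cite{BM,BMR}; see~\cite{BMS,MX} for subsequent work on particular models. The use of $1/V$ and the descent estimate~\eqref{eq:descent} below are from~\cite{BM}. Necessary conditions for polynomial ergodicity of chains of random-walk type appear in~\cite{JT}.

\noindent\textbf{Renewal theory and hitting times.} It is classical that the integrated tail of the cycle length governs the remainder in the renewal theorem~\cite{Rogozin}; see~\cite{Sarig} for an operator version. Those results assume regular variation of the tail or an upper bound on it. Theorem~\ref{thm:optimal}(b) shows that a lower bound on the tail is not enough for the same conclusion. Links between polynomial moments of hitting times and functional inequalities are studied in~\cite{CGZ,LLL}. Our proof uses Nummelin's minorisation technique~\cite{Nummelin}. The examples in Theorem~\ref{thm:optimal} are built from extremal shot noise processes~\cite{FY} and from products of Kingman's regenerative phenomena~\cite{Kingman}.

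\noindent\textbf{Weakly confined diffusions.} Stretched exponential upper bounds are proved in~\cite{DFG,KMN}, and lower bounds with the right power of $t$ in~\cite{BM}. A one-dimensional diffusion of this kind is conjugate to a Schr\"odinger operator with a slowly decaying positive potential. The low-energy behaviour of such operators was analysed by Yafaev~\cite{Yafaev}, and the term $2aIh^{1-q}$ in~\eqref{eq:kappa} below is the corresponding tunnelling integral. Our contribution is the limit in total variation, in any dimension and without reversibility.

\section{Applications to elliptic diffusions and L\'evy-driven SDEs}\label{sec:examples}

Both models below are taken from~\cite[Sec.~3]{BM} and satisfy the standing assumption.

\subsection{Elliptic diffusions with stretched exponential tails}\label{sec:diffusions}
Let $\ud X_t=b(X_t)\,\ud t+\sigma(X_t)\,\ud B_t$ in $\R^n$, where $b$ and $\sigma$ are locally Lipschitz and $\Sigma=\sigma\sigma^\intercal$ is uniformly elliptic. Suppose that, for some $\alpha,\beta>0$, $p\in(0,1)$ and $l\in[0,2p)$, as $|x|\to\infty$,
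\begin{equation}\label{eq:coeff}
\frac{\langle b(x),x\rangle}{|x|}=-(\alpha+o(1))|x|^{l-p},\qquad
\frac{\langle\Sigma(x)x,x\rangle}{|x|^2}=(\beta+o(1))|x|^l,\qquad
\Tr\Sigma(x)=O(|x|^l).
\end{equation}
Define
\[
q\coloneqq\frac{2p-l}{2-l},\quad
\gamma\coloneqq\frac{1-q}{1+q}=\frac{1-p}{1+p-l},\quad
a\coloneqq\frac{\alpha}{\sqrt\beta}\big((1-l/2)\sqrt\beta\big)^{-q},\quad
I\coloneqq\int_0^1\sqrt{u^{-2q}-1}\,\ud u,
\]
and
\begin{equation}\label{eq:kappa}
\kappa\coloneqq\min_{h>0}\Big(\frac{a^2}{2}h^{-2q}+2aIh^{1-q}\Big)=\frac{(1+q)aI}{q}\Big(\frac{qa}{2(1-q)I}\Big)^{\gamma}.
\end{equation}

\begin{thm}\label{thm:diffusion}
Under~\eqref{eq:coeff}, for every $x\in\R^n$,
\[
\lim_{t\to\infty}t^{-\gamma}\log\|P_t(x,\cdot)-\pi\|_{\TV}=-\kappa.
\]
\end{thm}

\begin{rem}
For $\alpha=\beta=1$, $p=1/2$ and $l=0$ we get $\gamma=1/3$ and $\kappa=3.217\ldots$. This is smaller than the constant $4$ announced without proof for return times in~\cite[Rem.~3.8]{BM}. The cheapest long excursion, described in Proposition~\ref{prop:lower}, spends half of its time climbing and slows down near the top.
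\end{rem}

\subsection{A L\'evy-driven SDE}
Let $\ud X_t=-\mu X_t\,\ud t+\sigma(X_{t-})\,\ud L_t$ in $\R$, where $\mu>0$ and $\sigma$ is Lipschitz and lies between two positive constants. Let $L$ be a pure-jump L\'evy process whose L\'evy measure satisfies, for some $m>1$ and as $r\to\infty$,
\[
\nu([r,\infty))\asymp(\log r)^{-m}\qquad\text{and}\qquad\nu((-\infty,-r])=o((\log r)^{-m-1}).
\]

\begin{thm}\label{thm:levy}
We have $\liminf_{r\to\infty}(\log r)^{m-1}\pi([r,\infty))>0$, and $\liminf_{t\to\infty}t^{m-1}d_x(t)>0$ for every $x\in\R$.
\end{thm}

Under the same hypotheses, \cite[Thm~3.11]{BM} gives both bounds with $m-1+\eps$ in place of $m-1$.

\section{Hitting times and regeneration}\label{sec:hitting}

Suppose that $T,\delta>0$, a Borel set $\sC$ with $\pi(\sC)>0$ and a probability measure $\nu$ satisfy
\begin{equation}\label{eq:minor}
P_T(y,\cdot)\ge2\delta\nu\qquad\text{for all $y\in\sC$.}
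\end{equation}
Put $Q\coloneqq P_T$, $s\coloneqq\delta\ind_\sC$ and $K\coloneqq Q-s\otimes\nu$. Then
\begin{equation}\label{eq:K}
Q/2\le K\le Q,\qquad K(y,\cdot)=Q(y,\cdot)\ \text{ for }y\notin\sC,\qquad\pi-\pi K=\pi(s)\nu.
\end{equation}
Fix an open set $D\supset\sC$ and $M,\lambda>0$ with $z\coloneqq\mathrm e^{\lambda T}\le2$. Define
\[
\psi(y)\coloneqq\E_y[\mathrm e^{\lambda(\tau_D\wedge M)}],\qquad\phi\coloneqq\psi-1,\qquad\cT g\coloneqq zKg+z-1,
\]
and set $G_n\coloneqq\cT^n\phi$ and $g_n\coloneqq\pi(G_n)$. All these functions are bounded, and $\cT$ is order preserving.

\begin{lem}\label{lem:key}
\textup{(a)} For all $n,i\ge0$,
\[
0\le G_n\le G_{n+1},\qquad1+g_{n+1}\le z(1+g_n),\qquad\pi(s)\,\nu K^i(G_n)\le\lambda T(1+g_n).
\]
\textup{(b)} Let $\mu$ be a probability measure, $t\ge0$, $n=\lfloor t/T\rfloor$ and
\begin{equation}\label{eq:eps}
\eps\coloneqq\frac{2\mu(G_{n+1})}{1+g_n}+\frac{4\lambda T}{\pi(s)}\sum_{j<n}z^j\|\mu P_{jT}-\pi\|_{\TV}.
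\end{equation}
If $\eps\le1$, then
\[
\sup_{E\subset\cX\setminus D}(\pi-\mu P_t)(E)\ge\frac{1-\eps}{z}\,\P_\pi(\tau_D>t+M)-\frac{\eps\,\mathrm e^{-\lambda t}}{\mathrm e^{\lambda M}-1}.
\]
\end{lem}

\begin{proof}
(a) The time $\tau_D$ is at most $u$ plus the hitting time of $D$ by the path shifted by $u$. Hence $\psi\le\mathrm e^{\lambda u}P_u\psi$, and
\begin{equation}\label{eq:subharm}
u\mapsto\mathrm e^{\lambda u}P_u\psi\quad\text{is non-decreasing.}
\end{equation}
Off $\sC$ we therefore have $\cT\phi=zQ\psi-1\ge\phi$. On $\sC$ we have $\cT\phi\ge0=\phi$. Applying $\cT^n$ gives $G_{n+1}\ge G_n$. Next, $1+g_{n+1}=z(1+\pi K(G_n))\le z(1+g_n)$, since $\pi K\le\pi$. Finally,
\[
G_n-KG_n=(1+G_n)-(1+G_{n+1})/z\le(1-1/z)(1+G_n)\le\lambda T(1+G_n).
\]
Integrate this against $\pi K^i\le\pi$ and use $\pi K^i-\pi K^{i+1}=\pi(s)\nu K^i$.

(b) Let $u=t-nT$, $\tilde\phi\coloneqq\mathrm e^{\lambda u}P_u\psi-1$ and $\tilde G_j\coloneqq\cT^j\tilde\phi$. By~\eqref{eq:subharm} and $Q\le2K$,
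\[
\phi\le\tilde\phi\le zQ\phi+z-1\le2\cT\phi.
\]
Since $\cT(2g)\le2\cT g$, it follows that $G_j\le\tilde G_j\le2G_{j+1}$ for all $j$.

The signed measures $\varrho_j\coloneqq\pi-\mu Q^j$ annihilate constants and satisfy $\varrho_jK=\varrho_{j+1}-\varrho_j(s)\nu$. So for $j<n$,
\[
z^j\varrho_j(\tilde G_{n-j})=z^{j+1}\varrho_{j+1}(\tilde G_{n-j-1})-z^{j+1}\varrho_j(s)\,\nu(\tilde G_{n-j-1}).
\]
Sum over $j$, and note that $z^n\varrho_n(\tilde\phi)=\mathrm e^{\lambda t}(\pi-\mu P_t)(\phi)$. This gives
\begin{align*}
\mathrm e^{\lambda t}(\pi-\mu P_t)(\phi)
&=\pi(\tilde G_n)-\mu(\tilde G_n)+\sum_{j<n}z^{j+1}\varrho_j(s)\,\nu(\tilde G_{n-j-1})\\
&\ge g_n-2\mu(G_{n+1})-4\nu(G_n)\sum_{j<n}z^j\|\varrho_j\|_{\TV}
\ \ge\ (1-\eps)g_n-\eps,
\end{align*}
where the last step uses (a) with $i=0$.

On the event $\{\tau_D>nT+M\}$ the skeleton $(X_{jT})_{j\le n}$ avoids $\sC$. By~\eqref{eq:K} and the Markov property,
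\[
g_n\ge z^n\pi K^n(\phi)\ge z^n(\mathrm e^{\lambda M}-1)\,\P_\pi(\tau_D>nT+M).
\]
The claim follows, because $z^n\ge\mathrm e^{\lambda t}/z$ and $0\le\phi\le(\mathrm e^{\lambda M}-1)\ind_{\cX\setminus D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let $D_\infty\coloneqq\bigcap_kD_k$. In each of the two cases we find a minorisation~\eqref{eq:minor} with $\sC\subset D_\infty$, independent of $k$. For large $k$ we then apply Lemma~\ref{lem:key} with $(D,M,\lambda)=(D_k,M_k,\lambda_k)$, initial law $\mu=P_{t_*}(x,\cdot)$ and time $t-t_*$. We have $z\to1$, $\mathrm e^{\lambda_kt_*}\to1$ and $1/(\mathrm e^{\lambda_kM_k}-1)\le2\mathrm e^{-\lambda_kM_k}$. So it suffices to show that~\eqref{eq:eps} tends to $0$ as $k\to\infty$, uniformly in $n\le t_k/T$.

Consider the second term in~\eqref{eq:eps}. We have $\|\mu P_{jT}-\pi\|_{\TV}\le d_x(jT)$. With $j(v)\coloneqq\lfloor v/(\lambda_kT)\rfloor$,
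\[
\lambda_kT\sum_{jT\le t_k}z^jd_x(jT)=\int_0^\infty z^{j(v)}d_x(j(v)T)\,\ind\{j(v)T\le t_k\}\,\ud v.
\]
The integrand is at most $\mathrm e^vd_x(j(v)T)$, which tends to $0$ for each $v>0$. By~\eqref{eq:apriori} it is also at most $2^\eta B\mathrm e^{-\eta v}$. Hence the integral tends to $0$. It remains to treat the first term in~\eqref{eq:eps}.

\smallskip\noindent\underline{Harnack points.} Let $\sC$ and $t_*$ be as in~\eqref{eq:harnack}. Since $P_j(y,\sC)\to\pi(\sC)$ for all $y$, there is $j$ such that $\sC'\coloneqq\{y\in D_\infty:P_j(y,\sC)\ge\pi(\sC)/2\}$ has positive $\pi$-measure. Thus~\eqref{eq:minor} holds on $\sC'$ with $\nu=\mu=P_{t_*}(x,\cdot)$, with $T+j$ in place of $T$ and with a smaller $\delta$. By Lemma~\ref{lem:key}(a), the first term in~\eqref{eq:eps} is then at most $4\lambda_kT/\pi(s)$, which tends to $0$.

\smallskip\noindent\underline{Almost every point.} The chain $P_1$ is irreducible, and $\pi$ is a maximal irreducibility measure for it. So $D_\infty$ contains a small set of positive $\pi$-measure~\cite[Thm~5.2.2]{MT}, which gives~\eqref{eq:minor}. Take $t_*=0$ and $\mu=\delta_x$.

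We first check that
\begin{equation}\label{eq:kac}
\pi=\pi(s)\sum_{i\ge0}\nu K^i.
\end{equation}
By~\eqref{eq:K}, $\pi=\pi(s)\sum_{i<n}\nu K^i+\pi K^n$, and $\pi K^n$ decreases to a measure $\pi_\infty$ with $\pi_\infty K=\pi_\infty$. Comparing total masses gives $\pi_\infty(s)=0$, so $\pi_\infty Q=\pi_\infty$. By ergodicity $\pi_\infty$ is a multiple of $\pi$, and $\pi(s)>0$ forces $\pi_\infty=0$.

For given $k$, let $L\coloneqq\lceil1/(\lambda_kT)\rceil$, so that $z^L\le2\mathrm e$, and define
\[
H_k\coloneqq\sum_{1\le j\le1+\lambda_kt_k}\frac{G_{jL}}{1+g_{jL}}.
\]
Every $n\le t_k/T$ satisfies $(j-1)L\le n<jL$ for one of these $j$. By Lemma~\ref{lem:key}(a),
\[
\frac{G_{n+1}}{1+g_n}\le2\mathrm e\,H_k\qquad\text{and}\qquad\nu K^i(H_k)\le\frac{T}{\pi(s)}\lambda_k(1+\lambda_kt_k).
\]
Hence $\sum_kH_k<\infty$ almost everywhere with respect to each $\nu K^i$. By~\eqref{eq:kac}, $H_k(x)\to0$ for $\pi$-almost every $x$.
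\end{proof}

\section{Lower bounds under the \texorpdfstring{$\mathbf L$}{L}-drift condition}\label{sec:proofs}

\subsection{Upcrossings and the invariant measure}\label{subsec:tails}

\begin{lem}\label{lem:upcrossing}
Under \Lcond, there is $c_0>0$ such that $\int_{\{V\ge r\}}\varphi(1/V)\,\ud\pi\ge c_0\,\fm(1/r)$ for all $r\ge1$.
\end{lem}

\begin{proof}
Fix $\ell>\ell_0$ with $\pi(V<\ell)>0$. The left-hand side is non-increasing in $r$ and $0<\fm\le1$, so it suffices to treat $r\ge\ell+1$. Let $R>r$, put $Y=1/V(X)$ and work under $\P_\pi$. Set $S_0\coloneqq S_{(\ell)}$ and, for $i\ge1$,
\begin{align*}
T_i&\coloneqq\inf\{u\ge S_{i-1}:V(X_u)>\ell+1\},&S_i&\coloneqq\inf\{u\ge T_i:V(X_u)<\ell\},\\
\sigma_i&\coloneqq S_i\wedge\inf\{u\ge T_i:V(X_u)>R\},&\tau_i&\coloneqq\inf\{u\ge\sigma_i:V(X_u)<r\}.
\end{align*}
Then $T_i\le\sigma_i\le\tau_i\le S_i$, and $T_i\to\infty$ because the paths are c\`adl\`ag. The intervals $[\sigma_i,\tau_i)$ are disjoint, and $V(X)\ge r>\ell_0$ on them. Optional stopping in \Lcond(i) and stationarity give, for all $n$ and $t$,
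\[
\E_\pi\sum_{i\le n}(Y_{\tau_i\wedge t}-Y_{\sigma_i\wedge t})\le t\int_{\{V\ge r\}}\varphi(1/V)\,\ud\pi.
\]
A summand with $S_i\le t$ is at least $(1/r-1/R)\ind\{\sigma_i<S_i\}$, and one with $T_i>t$ vanishes. There is at most one other summand, and it is at least $-1$. So the sum is at least
\[
(1/r-1/R)\sum_{i\le n}\ind\{T_i\le t,\ \sigma_i<S_i\}-2.
\]
Apply the strong Markov property at $T_i$ and \Lcond(ii), and let $n\to\infty$:
\begin{equation}\label{eq:upcross}
\Big(\frac1r-\frac1R\Big)\frac{C_\ell}{\Psi(R)}\sum_{i\ge1}\P_\pi(T_i\le t)\le2+t\int_{\{V\ge r\}}\varphi(1/V)\,\ud\pi.
\end{equation}

Since $V(X)$ is right-continuous and unbounded, there is a rational $h>0$ with
\[
p_0\coloneqq\P_\pi(V(X_0)<\ell,\ V(X_h)>\ell+1)>0.
\]
If $V(X_{jh})<\ell$ and $V(X_{(j+1)h})>\ell+1$, then some $T_i$ lies in $(jh,(j+1)h]$. Hence $\sum_i\P_\pi(T_i\le t)\ge p_0\lfloor t/h\rfloor$. Divide~\eqref{eq:upcross} by $t$, let $t\to\infty$ and take the supremum over $R>r$.
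\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
By the definition of $\Psi_*$ we have $\fm(1/r)=\int_r^\infty\ud u/(u^2\Psi_*(u))$. By Lemma~\ref{lem:upcrossing}, the measure $\varphi(1/u)\,\pi(V\in\ud u)$ gives every half-line $[r,\infty)$ at least as much mass as $c_0\,\ud u/(u^2\Psi_*(u))$ does. The same inequality therefore holds for integrals of non-negative non-decreasing functions. The choice $u\mapsto\ind\{u\ge r\}f_\star(u)/\varphi(1/u)$ proves the first claim, since $1/\varphi(1/u)=u\theta(u)$. For the second,
\[
\Gamma(r)\ge r\theta(r)\,\fm(1/r)\ge r\theta(r)\,\frac{1/r-1/(Kr)}{\Psi(Kr)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:Psi_star}]
Since $\Psi$ is unbounded, the supremum defining $\fm(1/r)$ is attained at some $R>r$. If $\fm$ is differentiable at $1/r$, then $\Psi_*(r)=\Psi(R)\ge\Psi(r)$. With $w(u)\coloneqq u^2\Psi'(u)/\Psi(u)$, the first-order condition at $R$ reads $w(R)(1/r-1/R)=1$. For large $r$ the monotonicity of $w$ gives $\log(\Psi(R)/\Psi(r))=\int_r^Rw(u)u^{-2}\,\ud u\le1$.
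\end{proof}

\subsection{Proofs of the bounds on the rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $r>\ell_0$ and $V(y)\ge2r$. As in~\cite[Lem.~4.2]{BM}, optional stopping in \Lcond(i) yields
\begin{equation}\label{eq:descent}
\P_y(S_{(r)}\le t)\le r\,\E_y[1/V(X_{t\wedge S_{(r)}})]\le1/2+t/\theta(r).
\end{equation}
Together with Theorem~\ref{thm:tails}, this gives $\P_\pi(S_{(r)}>\theta(r)/4)\ge c_0\Gamma(2r)/4$.

Let $r_k\coloneqq2^k$, where $k$ is large enough that $r_k>\ell_0$ and $\pi(V<r_k)>0$. Set
\[
D_k\coloneqq\{V<r_k\},\qquad M_k\coloneqq\theta(r_k)/8,\qquad\lambda_k\coloneqq\Lambda(r_{k-1})/M_k.
\]
Then $\lambda_k\to0$, $\lambda_kM_k\ge1$ and $\mathrm e^{-\lambda_kM_k}\le\Gamma(2r_k)$. Suppose that Theorem~\ref{thm:hitting} applies at $x$ with some $t_k\le M_k$. Then $\Delta_{x,t}(D_k)\ge c_0\Gamma(2r_k)/8$ for all large $k$ and $t\in[t_*,t_k]$. For $r\in(r_{k-1},r_k]$ we have $f_\star(r)\le f_\star(r_k)$ and $\Gamma(4r)\le\Gamma(2r_k)$. Hence, with $c=c_0/8$,
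\begin{equation}\label{eq:block}
\text{\eqref{eq:main} holds for all large $k$, all $r\in(r_{k-1},r_k]$ and all $t\in[t_*,t_k]$.}
\end{equation}
In both (a) and (b), a large $t$ forces $r$, and thus $k$, to be large.

(a) Take $t_k\coloneqq A\theta(r_k)/\Lambda(r_{k-1})$. Then $t_k\le M_k$ for large $k$, because $\Lambda\to\infty$. Also $\lambda_kt_k=8A$, so~\eqref{eq:apriori} holds at every point. Since $A\theta(r)/\Lambda(r)\le t_k$ for $r\in(r_{k-1},r_k]$, the claim follows from~\eqref{eq:block}.

(b) Take $t_k\coloneqq A\theta(r_k)$, where $A\in(0,1/8]$ is rational and $8CA^{1-\gamma}\le a/2$. By assumption, $d_x(\theta(u))\le B\mathrm e^{-a\Lambda(u)}$ for some $B$ and all $u\ge1$. If $s=\theta(u)\le t_k$, then $u\le r_k$ and
\[
\lambda_ks\le8\Lambda(r_k)\frac{\theta(u)}{\theta(r_k)}\le8C\Lambda(u)\Big(\frac{\theta(u)}{\theta(r_k)}\Big)^{1-\gamma}\le\frac a2\Lambda(u).
\]
So~\eqref{eq:apriori} holds with $\eta=1$, after enlarging $B$ to cover $s<\theta(1)$. Again~\eqref{eq:block} applies.

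(c) The quantity $\lambda_k(1+\lambda_kt_k)$ is $O(\Lambda(r_k)/\theta(r_k))$ in (a) and $O(\Lambda(r_k)^2/\theta(r_k))$ in (b). Use the last statement of Theorem~\ref{thm:hitting} and take the union of the null sets over rational $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Here $\theta(r)=r^\rho/C$. By~\eqref{eq:Psi_star}, $\Gamma(r)\asymp r^{\rho-m}$ and $\Lambda(r)\sim(m-\rho)\log r$. So all the conditions on $\theta$ and $\Lambda$ in Theorem~\ref{thm:rate} hold. For $f_\star(r)=r^\xi$, the right-hand side of~\eqref{eq:main} is at least $c'\theta(r)^{-\zeta}$, with $c'>0$ independent of $A$.

For (a), choose $r$ with $\theta(r)=mt\log t/(\rho A)$. Then $t\Lambda(r)\le A\theta(r)$ for large $t$, so the lower limit in question is at least $c'(\rho A/m)^\zeta$. Let $A\to\infty$. For (b), choose $\theta(r)=t/A$ in Theorem~\ref{thm:rate}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
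Test $\pi-P_t(x,\cdot)$ against $\ind\{V\ge r\}f_\star\circ V$. This function is at most $(f_\star(r)/h(r))\,h\circ V$, and its $\pi$-integral is at least $c_0\Gamma_{f_\star}(r)$.
\end{proof}

\subsection{Proof of optimality}
Let $N:[0,\infty)\to(0,\infty)$ be non-increasing, right-continuous and integrable. We use two Markov processes on $[0,\infty)$ associated with $N$. Both decrease at unit speed while positive, and jump only upwards.

\smallskip\noindent\emph{The extremal shot noise}~\cite{FY}. Let $(s_i,\xi_i)$ be Poisson points on $\R\times(0,\infty)$ with intensity $\ud s\otimes(-\ud N)$. The process started at $y$ is
\[
Y_t\coloneqq\max\Big\{0,\ y-t,\ \max_{0<s_i\le t}(\xi_i-t+s_i)\Big\}.
\]
Omitting $y-t$ and using all $s_i\le t$ gives a stationary version $\hat Y$, with $\P(\hat Y_0\le u)=\exp(-\int_u^\infty N)$. So the invariant law has density at most $N$ on $(0,\infty)$. For $t\ge y$ we have $\hat Y_t=\max\{Y_t,\hat Y_0-t\}$. If $Y_t\ne\hat Y_t$, then $\hat Y_0>t$ and both values are at most $\hat Y_0$. Hence, for non-decreasing $g\ge1$,
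\begin{equation}\label{eq:shot}
\|\P_y(Y_t\in\cdot)-\P(\hat Y_0\in\cdot)\|_g\le2\int_t^\infty g(u)N(u)\,\ud u\qquad\text{for $t\ge y$.}
\end{equation}

\smallskip\noindent\emph{The countdown process.} This process jumps only from $0$, and from there it jumps into $(u,\infty)$ at rate $N(u)$. Let $p(t)\coloneqq\P_0(Y_t=0)$. The event $\{Y_t\le y\}$ means that $Y$ visits $0$ during $[t,t+y]$. Decomposing at the last jump, as in~\cite{Kingman}, gives
\begin{equation}\label{eq:volterra}
1-p=p*N,\qquad\P_0(Y_t\le y)=p(t+y)+\int_0^yp(t+y-u)N(u)\,\ud u.
\end{equation}

Both processes regenerate at $0$, and their cycle lengths have a density and a finite mean. So both satisfy the standing assumption~\cite[Ch.~VI]{Asmussen}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
Let $\Theta(r)\coloneqq\int_1^r\theta(u)\,\ud u/u$ and $N\coloneqq1/(\Psi\circ\Theta^{-1})$. Put $X\coloneqq\Theta^{-1}(Y)$, where $Y$ is the extremal shot noise. Between jumps, $1/X$ increases at rate $\varphi(1/X)\ind\{X>1\}$, and at jumps it decreases. This gives \Lcond(i).

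From $x\ge\ell+1$, the process needs time at least $h\coloneqq\Theta(\ell+1)-\Theta(\ell)$ to go below $\ell$. A mark exceeding $\Theta(r)$ arrives before time $h$ with probability $1-\mathrm e^{-h/\Psi(r)}\ge(1-\mathrm e^{-h})/\Psi(r)$. This gives \Lcond(ii). The paths are unbounded because $N>0$. The two estimates follow from the bound on the invariant density and from~\eqref{eq:shot}, by the change of variables $\Theta$.
\end{proof}

For part (b) we need a process that is exactly stationary after one unit of time, yet makes much longer excursions.

\begin{lem}\label{lem:block}
For $\eta\in(0,1)$ there is a countdown process with $N(0)=\eta$ and $N(u)\ge(\eta/5)^{2u+2}$ for all $u\ge0$, such that $p\ge1-\eta$ and $\P_0(Y_t\in\cdot)$ does not depend on $t\ge1$.
\end{lem}

\begin{proof}
Let $J(\ud u)\coloneqq\eta\mathrm e^{-u}\ind\{0<u<1\}\,\ud u$, and let $N(u)$ be the mass of $(u,\infty)$ under
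\[
\nu\coloneqq\big((1-\eta)J+\eta\mathrm e^{-1}\delta_1\big)*\sum_{n\ge0}J^{*n}.
\]
The Laplace transform of $J$ satisfies $(1+w)\hat J(w)=\eta-\eta\mathrm e^{-1-w}$. Hence $\hat\nu(w)=\eta-w\hat J(w)/(1-\hat J(w))$. It follows that $N(0)=\eta$ and $\hat N=\hat J/(1-\hat J)$; in particular $N$ is integrable.

The first identity in~\eqref{eq:volterra} now gives $p(t)=1-J([0,t])$. This is at least $1-\eta$ and is constant for $t\ge1$. By the second identity, so is the law of $Y_t$. Finally, $J([1/2,1])\ge\eta/5$, and the term $\eta\mathrm e^{-1}\delta_1*J^{*n}$ with $n=\lceil2u\rceil$ shows that $N(u)\ge(\eta/5)^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
\underline{Construction.} Let $M_0\coloneqq1$. For $k\ge1$ put $\eta_k\coloneqq2^{-k-1}M_{k-1}^{-\zeta}$, and choose $t_k>M_{k-1}+1$ so large that
\[
M_k\coloneqq\frac{\zeta\,t_k\log t_k}{4\log(5/\eta_k)}>t_k\qquad\text{and}\qquad\omega(t_k)\ge k\,(\log(5/\eta_k))^\zeta.
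\]
Let $Y^k_t\coloneqq t_kY_{t/t_k}$, where $Y$ is the process of Lemma~\ref{lem:block} with $\eta=\eta_k$. This is a countdown process with $N_k(u)=N(u/t_k)/t_k$. For $u\in[t_k,M_k)$,
\[
N_k(u)\ge t_k^{-1}(\eta_k/5)^{4M_k/t_k}=t_k^{-1-\zeta}\ge u^{-1-\zeta}.
\]
Let $Y^0$ be the extremal shot noise with $N_0(u)=M_k^{-1-\zeta}$ on each interval $[t_k,M_k)$, and $N_0(u)=\min\{1,u^{-1-\zeta}\}$ elsewhere. Then $\int_{t_k}^\infty N_0\le(1+1/\zeta)M_k^{-\zeta}$.

Take $Y^0,Y^1,\dots$ independent and started at $0$. Let $Y^*_t$ be the time from $t$ until all of them are next simultaneously at $0$. The vector $(Y^k)_{k\ge0}$ leaves the origin at the finite rate $\sum_kN_k(0)$, and regenerates when it returns. An excursion lasts at least as long as the size of its first jump. So $Y^*$ is, in its own filtration, a countdown process with
\[
N^*(u)\ge\sum_{k\ge0}N_k(u)\ge\min\{1,u^{-1-\zeta}\}.
\]
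Moreover, $\P(Y^*_t=0)\ge\exp(-\int_0^\infty N_0)\prod_k(1-\eta_k)>0$ for all $t$. By the first identity in~\eqref{eq:volterra}, $N^*$ is therefore integrable, and in particular the excursions are finite.

Let $Y'$ be an independent extremal shot noise with $N'(u)=\mathrm e^{-u}$. Our process is $X\coloneqq(Y^*,Y')$ on $[0,\infty)^2$, with $V(y,y')\coloneqq1+\max\{y,y'\}$. Both components are ergodic, and $X$ regenerates at $x\coloneqq(0,0)$, which is an atom of $\pi$. So the standing assumption holds.

\smallskip\noindent\underline{The drift condition.} The process $V(X)$ is unbounded and decreases at speed at most one. This gives \Lcond(i) with $\varphi(1/r)=r^{-2}$. Start $X$ from a point where $V=v\ge\ell+1$. With a positive probability depending only on $\ell$, the process $Y'$ receives a mark larger than $2\ell$ during $[v-\ell-1,v-\ell]$, and then $S_{(\ell)}\ge v$. Independently, $Y^*$ reaches $0$ by time $v-1$. It then jumps above $r$ in less than one unit of time with probability at least $(1-\mathrm e^{-N^*(0)})N^*(r)/N^*(0)$. This gives \Lcond(ii) with $\Psi(r)=r^{1+\zeta}$.

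\smallskip\noindent\underline{The distance at time $t_k$.} The law of $Y^*_t$ is the image of the law of $(Y^i_t)_{i\ge0}$ under a kernel that does not depend on $t$. Compare times $t_k$ and $t\ge t_k$ in total variation, coordinate by coordinate. Coordinate $0$ contributes at most $4\int_{t_k}^\infty N_0$, by~\eqref{eq:shot}. Coordinates $1,\dots,k$ contribute nothing, by Lemma~\ref{lem:block}. The remaining coordinates contribute at most $2\sum_{i>k}\eta_i\le M_k^{-\zeta}$. Letting $t\to\infty$ and including $Y'$, we obtain $d_x(t_k)\le(5+4/\zeta)M_k^{-\zeta}+2\mathrm e^{-t_k}$. By the choice of $t_k$, this gives $(t_k\log t_k)^\zeta d_x(t_k)/\omega(t_k)\to0$.
\end{proof}

\section{Proofs of the applications in Section~\ref{sec:examples}}\label{sec:examples_proofs}

\subsection{Elliptic diffusions}
For smooth compactly supported $g\ge0$, the function $(t,y)\mapsto P_tg(y)$ is a non-negative solution of a locally uniformly parabolic equation. By the parabolic Harnack inequality~\cite{KS}, for every closed ball there is $\delta>0$ such that $P_2(y,\cdot)\ge\delta P_1(x,\cdot)$ for all $x,y$ in the ball. So every point is a Harnack point, and compact sets are petite.

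Let $\sz(x)\coloneqq|x|^{1-l/2}/((1-l/2)\sqrt\beta)$ and $Z\coloneqq\sz(X)$. By It\^o's formula and~\eqref{eq:coeff}, away from the origin,
\begin{equation}\label{eq:Z}
\ud Z=\mu(X)\,\ud t+\langle\varsigma(X),\ud B\rangle,\qquad\mu(x)=-(a+o(1))\,\sz(x)^{-q},\quad|\varsigma(x)|^2=1+o(1),
\end{equation}
as $|x|\to\infty$. The second-order term is $O(1/\sz(x))$, which is negligible because $q<1$. We write
\[
S(h,t)\coloneqq\tfrac12a^2h^{-2q}t+2aIh^{1-q}.
\]
By scaling, $\min_{h>0}S(h,t)=\kappa t^\gamma$.

\begin{prop}\label{prop:upper}
For every $x\in\R^n$ and $\kappa'\in(0,\kappa)$ we have $d_x(t)=O(\exp(-\kappa't^\gamma))$.
\end{prop}

\begin{proof}
Fix $\vartheta\in(0,1)$. For $h>0$ let $\lambda_h\coloneqq a^2h^{-2q}/2$ and
\[
F_\pm(z)\coloneqq a\int_0^z\Big(u^{-q}\pm\vartheta\sqrt{u^{-2q}-h^{-2q}}\Big)\ud u,\qquad0\le z\le\vartheta h.
\]
Then $0\le F_-(z)\le F_+(z)\le2az^{1-q}/(1-q)$. For $F=F_\pm$ and $0<z\le\vartheta h$,
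\[
\lambda_h-az^{-q}F'+\tfrac12(F')^2=-\tfrac12a^2(1-\vartheta^2)(z^{-2q}-h^{-2q})\le-\tfrac12a^2(1-\vartheta^2)(1-\vartheta^{2q})z^{-2q}.
\]
Also $|F'|\le2az^{-q}$ and $|F''|\le C_\vartheta z^{-1-q}$. The error terms from~\eqref{eq:Z} and from $F''$ are therefore $o(z^{-2q})$, uniformly in $h$. So there is $z_0\ge1$, independent of $h$, such that $\exp(\lambda_ht+F_\pm(Z_t))$ has non-positive drift while $z_0\le Z_t\le\vartheta h$.

Let $\tau$ be the hitting time of $\sC\coloneqq\{\sz\le z_0\}$, which is a.s.\ finite by recurrence. Let $Z^*\coloneqq\max_{s\le\tau}Z_s$, and let $\rho$ be the first time that $Z\ge\vartheta^2h$. If $z_0<\sz(x)<\vartheta h$, the process
\[
\exp\big(\lambda_hs+F_+(Z_{s\wedge\rho})+F_-(Z_s)-F_-(Z_{s\wedge\rho})\big),
\]
stopped when $Z$ leaves $(z_0,\vartheta h)$, is a positive supermartingale. Its initial value is at most
\[
W(x)\coloneqq\exp\big(2a\,\sz(x)^{1-q}/(1-q)\big).
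\]
On the event $\{\tau>t,\ \vartheta^2h\le Z^*<\vartheta h\}$, its value at $\tau$ is at least
\[
\exp\big(\lambda_ht+(F_+-F_-)(\vartheta^2h)\big)\ge\mathrm e^{\iota S(h,t)},\qquad\text{where}\quad\iota\coloneqq\frac{\vartheta}{I}\int_0^{\vartheta^2}\sqrt{u^{-2q}-1}\,\ud u<1.
\]
So this event has probability at most $W(x)\mathrm e^{-\iota S(h,t)}$. For other $x$ the event is empty. Now use
\[
S(h,t)\ge\vartheta\kappa t^\gamma+2(1-\vartheta)aIh^{1-q}
\]
and sum over $h=\vartheta^{-i}$, $i\ge2$. This gives $\P_x(\tau>t)\le CW(x)\exp(-\iota\vartheta\kappa t^\gamma)$ for all $x$ and $t$. Choose $\vartheta$ so close to $1$ that $\iota\vartheta\kappa>\kappa'$.

By~\eqref{eq:Z}, a smooth function $\tilde W\ge W$ equal to $W$ outside a compact set satisfies $\mathcal A\tilde W\le C\tilde W$, where $\mathcal A$ is the generator. So $\E_x[W(X_1)]$ is locally bounded in $x$. With $\tau'\coloneqq\inf\{s\ge1:X_s\in\sC\}$, it follows that
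\[
G(x)\coloneqq\E_x\int_0^{\tau'}\exp(\kappa's^\gamma)\,\ud s
\]
is locally bounded. By~\cite[Thm~1]{FR}, if $X$ is Harris recurrent with an irreducible skeleton and $G$ is bounded on the closed petite set $\sC$, then $\exp(\kappa't^\gamma)d_x(t)\to0$ whenever $G(x)<\infty$. This proves the proposition.
\end{proof}

The next proof is a change of measure in the manner of Freidlin and Wentzell~\cite{FW}.

\begin{prop}\label{prop:lower}
For every open ball $D$ we have $\P_\pi(\tau_D>t)\ge\exp(-(\kappa+o(1))t^\gamma)$ as $t\to\infty$.
\end{prop}

\begin{proof}
The minimiser $h$ in~\eqref{eq:kappa} satisfies $h^{1+q}=qa/(2(1-q)I)$. Let $\chi$ be the path that rises from $0$ to $h$ and returns to $0$ with speed $|\dot\chi|=a(\chi^{-2q}-h^{-2q})^{1/2}$. Integration by parts gives $\int_0^1(u^{-2q}-1)^{-1/2}\,\ud u=(1-q)I/q$. So the duration of the path is $(2/a)h^{1+q}(1-q)I/q=1$, and
\[
\frac12\int_0^1(\dot\chi^2+a^2\chi^{-2q})=\int_0^1\dot\chi^2+\frac{a^2}{2}h^{-2q}=2aIh^{1-q}+\frac{a^2}{2}h^{-2q}=\kappa.
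\]
Fix $\delta>0$. Let $L\coloneqq t^{1/(1+q)}$ and $w(s)\coloneqq L(\delta+\chi(s/t))$ for $s\in[0,t]$. Since $w(0)=w(t)$,
\begin{equation}\label{eq:action}
\frac12\int_0^t(\dot w+aw^{-q})^2=\frac12\int_0^t(\dot w^2+a^2w^{-2q})\le\kappa t^\gamma.
\end{equation}

Fix $\upsilon\in(1/2,1/(1+q))$, and start $X$ at a point $y$ with $\sz(y)=\delta L$. All the estimates below are uniform in such $y$. Let $\rho$ be the first time that $|Z-w|\ge t^\upsilon$, with $\rho=\infty$ if this does not happen in $[0,t]$. Define
\[
v_s\coloneqq\ind\{s<\rho\}\,(\dot w(s)-\mu(X_s))\,\varsigma(X_s)/|\varsigma(X_s)|^2.
\]
Since $t^\upsilon=o(L)$, we have $\mu(X_s)=-(a+o(1))w(s)^{-q}$ uniformly for $s<\rho$. By~\eqref{eq:action}, $\frac12\int_0^t|v|^2\le(\kappa+o(1))t^\gamma$, with a deterministic error term. Girsanov's theorem gives a measure $\Q$ under which $\tilde B=B-\int_0^\cdot v\,\ud s$ is a Brownian motion on $[0,t]$, and
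\[
\frac{\ud\P_y}{\ud\Q}=\exp\Big(-\int_0^t\langle v,\ud\tilde B\rangle-\frac12\int_0^t|v|^2\Big).
\]
Under $\Q$, the process $Z-w$ stopped at $\rho$ is a martingale with quadratic variation at most $2t$. By Doob's inequality, $\Q(\rho\le t)\le2t^{1-2\upsilon}\to0$. By Chebyshev's inequality, $\Q(\int_0^t\langle v,\ud\tilde B\rangle>t^{3\gamma/4})\to0$. Hence
\[
\P_y(\tau_D>t)\ge\P_y(\rho>t)\ge\exp(-(\kappa+o(1))t^\gamma).
\]
By path continuity and the strong Markov property, the same bound holds whenever $\sz(y)\ge\delta L$.

By~\cite[Thm~3.6(a)]{BM}, $\pi(|x|\ge r)\ge c\exp(-Cr^{1-p})$ for some $c,C>0$. Thus $\pi(\sz\ge\delta L)\ge c\exp(-C'\delta^{1-q}t^\gamma)$ for large $t$, with $C'$ independent of $\delta$. Multiply the two bounds and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, fix $R>1$ and $\kappa_1\in(\kappa R^{\gamma-1},\kappa)$. Let $D$ be an open ball with $\pi(D)>0$. We apply Theorem~\ref{thm:hitting}, for large $k$, with
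\[
D_k=D,\qquad t_k=k,\qquad M_k=(R-1)k,\qquad\lambda_k=\kappa_1k^{\gamma-1}.
\]
Since $\lambda_ks\le\kappa_1s^\gamma$ for $s\le k$, Proposition~\ref{prop:upper} gives~\eqref{eq:apriori} for any $\eta>0$ with $(1+\eta)\kappa_1<\kappa$. By~\eqref{eq:hitting} and Proposition~\ref{prop:lower},
\[
d_x(k)\ge\exp(-(\kappa R^\gamma+o(1))k^\gamma)-\exp(-\kappa_1Rk^\gamma).
\]
The second term is negligible, because $\kappa_1R>\kappa R^\gamma$. As $d_x$ is non-increasing, $\liminf_{t\to\infty}t^{-\gamma}\log d_x(t)\ge-\kappa R^\gamma$. Let $R\downarrow1$.
\end{proof}

\subsection{The L\'evy-driven SDE}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
By~\cite[Sec.~6.2]{BM}, \Lcond\ holds with $\varphi(1/r)=Cr^{-2}$, $\Psi(r)=r^m$ and a non-decreasing $V$ equal to $\log x$ for large $x$. Theorem~\ref{thm:tails} gives $\pi([\mathrm e^R,\infty))\ge cR^{1-m}$ for large $R$, which is the first claim.

Let $X'$ solve the SDE driven by $L'$, the process $L$ with its jumps of modulus above $\mathrm e^{R/2}$ removed. Then $\P_x(X_t\ne X'_t)\le C_1tR^{-m}$ and
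\[
X'_t=\mathrm e^{-\mu t}x+\int_0^t\mathrm e^{-\mu(t-s)}\sigma(X'_{s-})\,\ud L'_s.
\]
The compensated jumps of modulus at most one contribute a term bounded in $L^2$. The remaining jumps contribute $O(\mathrm e^{R/2})$ in $L^1$. Both bounds are uniform in $t$. By Markov's inequality,
\[
d_x(t)\ge cR^{1-m}-C_1tR^{-m}-(|x|+C_2)\mathrm e^{-R/2}.
\]
Take $R=2C_1t/c$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For polynomial $\varphi$ and $\Psi$, Corollary~\ref{cor:poly} and Theorem~\ref{thm:optimal} identify the total variation rate implied by the $\mathbf L$-drift condition. We leave two questions open.

\noindent\textbf{Stretched exponential rates.} For such rates the dilation $4r$ in~\eqref{eq:main} affects the constant in the exponent, and we do not claim that Theorem~\ref{thm:rate} is optimal. Theorem~\ref{thm:diffusion} uses finer information than $\varphi$ and $\Psi$ provide. We do not know the best constant implied by \Lcond\ together with a given upper bound.

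\noindent\textbf{Exceptional starting points.} For rates $\exp(-t^\gamma)$ with $\gamma\ge1/2$, the second series in Theorem~\ref{thm:rate}(c) diverges, so part (b) is proved only at Harnack points. We do not know whether it holds at almost every point.

\end{document}
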